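\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
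\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Minkowski problem for graded families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H15; Secondary 13A18, 13B22.}

\begin{abstract}
To every $\mm$-primary graded family of ideals in an analytically irreducible local ring of dimension $d\gs 2$ we attach a measure on a space of valuations. It computes mixed multiplicities and takes the place of the Rees valuations. We then prove the analogue of Minkowski's existence and uniqueness theorem: every measure that satisfies an Izumi inequality in $L^q$, with $q>d-1$, comes from a unique saturated family. The bound on $q$ is optimal. It follows that the Rees valuations of an ideal, and their degrees, can be prescribed arbitrarily up to an asymptotically negligible error.
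\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\mm,\Bbbk)$ be an analytically irreducible Noetherian local ring of dimension $d\gs 2$. A formula of Rees expresses mixed multiplicities in terms of valuations \cite{Rees61,ReesSharp,ReesBook}. For every $\mm$-primary ideal $I$ there are positive integers $d(I,w)$, indexed by the Rees valuations of $I$, such that
\begin{equation}\label{eq_rees}
e(J,I^{[d-1]})=\sum_{w\in\Rees(I)}d(I,w)\,w(J)
\end{equation}
for every $\mm$-primary ideal $J$. This is the counterpart of the formula that writes a mixed volume as a sum over the facets of a polytope. The Rees valuations correspond to the normals of the facets, and the degrees $d(I,w)$ to their areas.

Minkowski's theorem, one of the foundations of convex geometry, says that the normals and areas determine a polytope up to translation, and that they can be prescribed subject only to the obvious conditions. The uniqueness statement for ideals goes back to Rees and Sharp \cite{ReesSharp}. The existence statement is false for ideals: Cutkosky found a complete normal domain of dimension two in which every $\mm$-primary ideal has at least two Rees valuations \cite{Cut89}.

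\medskip

Graded families give more room. In this paper a \emph{graded family} is a sequence $\II=\{I_n\}_{n\in\NN}$ such that $I_0=R$, the ideal $I_n$ is $\mm$-primary for $n\gs1$, and $I_nI_m\subseteq I_{n+m}$. Mixed multiplicities were defined for filtrations by Cutkosky, Sarkar and Srinivasan \cite{CSS}, and for graded families by Cid-Ruiz and Monta\~no \cite{CM}; see also \cite{Cut26}. They satisfy the Minkowski inequalities, and Blum, Liu and Qi proved a version of Rees' multiplicity theorem and determined the case of equality \cite{BLQ}. Extensions of \eqref{eq_rees} to graded families were studied by Cutkosky and Monta\~no, with the most precise results for divisorial filtrations in dimension two \cite{CuMo}.

\medskip

Our aim is to prove Minkowski's theorem for graded families. We make no assumption on the characteristic or the residue field of $R$, and $R$ need not be normal or excellent.

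\medskip
\noindent\emph{1.1 -- The Rees measure of a graded family.}
Let $V$ be the set of functions $v:R\to[0,\infty]$ with
$$v(0)=\infty,\qquad v(1)=0,\qquad v(xy)=v(x)+v(y),\qquad v(x+y)\gs\min\{v(x),v(y)\},$$
normalized by $v(\mm)=1$. Here $v(I):=\min_{x\in I}v(x)$. The set $V$ is compact for the topology of pointwise convergence. We call $v\in V$ \emph{divisorial} if it is proportional to a Rees valuation of some $\mm$-primary ideal. For a graded family we put $v(\II):=\inf_n v(I_n)/n=\lim_n v(I_n)/n$. Following \cite{BLQ}, the \emph{saturation} of $\II$ is the graded family
$$\widetilde I_n:=\{x\in\mm\mid v(x)\gs n\,v(\II)\text{ for every divisorial }v\},\qquad n\gs1.$$
It is the right substitute for the integral closure. Our first theorem extends \eqref{eq_rees} and Rees' valuation theorem.

\begin{headthm}[Proposition~\ref{prop_measure}, Theorem~\ref{thm_boundary}]\label{thmA}
For every graded family $\II$ there is a unique Radon measure $S_\II$ on $V$ such that
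$$e(\JJ,\II^{[d-1]})=\int_V v(\JJ)\dd S_\II(v)$$
for every graded family $\JJ$. An element $x\in\mm$ lies in $\widetilde I_n$ if and only if $v(x)\gs n\,v(\II)$ for $S_\II$-almost every $v$. The support of $S_\II$ is the smallest closed set on which these inequalities imply membership in the saturation.
\end{headthm}

We call $S_\II$ the \emph{Rees measure} of $\II$. It need not have any atoms (see Example~\ref{ex_arcs}).

\medskip
\noindent\emph{1.2 -- The Minkowski problem.}
The problem is to recover a graded family from a given measure. For $x\neq0$, let $\ord(x)$ be the largest $n$ with $x\in\mm^n$. Given $q>0$, we say that a Radon measure $\mu$ on $V$ satisfies the \emph{$L^q$ Izumi inequality} if there is a constant $C$ such that
\begin{equation}\label{eq_izumi}
\int_V v(x)^q\dd\mu(v)\ls C\ord(x)^q\qquad\text{for every nonzero }x\in\mm.
\end{equation}
By Izumi's theorem, every finite sum of divisorial atoms satisfies \eqref{eq_izumi} for all $q$. The following is our main result.

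\begin{headthm}[Theorems~\ref{thm_comparison}, \ref{thm_exists}, \ref{thm_closure}, Example~\ref{ex_sharp}]\label{thmB}
Let $\mu$ be a Radon measure on $V$.
\begin{enumerate}[\rm (i)]
\item If $\mu$ satisfies the $L^q$ Izumi inequality for some $q>d-1$, then $\mu=S_\II$ for some graded family $\II$. In every dimension, this can fail for $q=d-1$.
\item If $S_\II\ls S_\JJ$, then $\widetilde J_n\subseteq\widetilde I_n$ for every $n$. In particular, at most one saturated family has Rees measure $\mu$.
\item The measure $\mu$ is a limit in total variation of Rees measures of graded families with bounded multiplicities if and only if there is a constant $C$ such that $\int v(J)\dd\mu\ls C\,e(J)^{1/d}$ for every $\mm$-primary ideal $J$.
\end{enumerate}
\end{headthm}

The condition in (i) is sufficient, and the one in (iii) is necessary, for $\mu$ to be a Rees measure. We do not obtain an exact characterization between the two.

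\medskip
\noindent\emph{1.3 -- Prescribing Rees valuations.}
For finitely many valuations the answer is explicit, and it gives a statement about ordinary ideals. A real valuation $w$ centered on $\mm$ is \emph{linearly bounded} if $w\ls C\ord$ on $R\setminus\{0\}$ for some $C$.

\begin{headthm}[Theorems~\ref{thm_finite}, \ref{thm_ideals}]\label{thmC}
Let $w_1,\ldots,w_r$ be pairwise non-proportional linearly bounded valuations, and let $a_1,\ldots,a_r$ be positive real numbers.
\begin{enumerate}[\rm (i)]
\item There is a unique $(t_1,\ldots,t_r)\in\RR_{>0}^r$ such that the family
$$I_n=\{x\in R\mid w_i(x)\gs nt_i\text{ for }1\ls i\ls r\}$$
satisfies $e(J,\II^{[d-1]})=\sum_i a_i\,w_i(J)$ for every $\mm$-primary ideal $J$.
\item If the $w_i$ are divisorial with value group $\ZZ$, then there are $\mm$-primary ideals $Q_n$ with
$$\lim_{n\to\infty}\frac{d(Q_n,w_i)}{n^{d-1}}=a_i\qquad\text{and}\qquad\lim_{n\to\infty}\ \sum_{w\neq w_1,\ldots,w_r}\frac{d(Q_n,w)\,w(\mm)}{n^{d-1}}=0.$$
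\end{enumerate}
\end{headthm}

Thus obstructions such as the one in \cite{Cut89} vanish to leading order. Any divisorial valuation carries all but an arbitrarily small fraction of the Rees measure of some ideal.

The closest earlier results come from convex geometry and pluripotential theory. For monomial families, the problem is the Minkowski problem for coconvex sets studied by Schneider \cite{Sch}. At a smooth complex point, $S_\II$ is a Monge--Amp\`ere measure in the sense of Boucksom, Favre and Jonsson \cite{BFJ08}, who solved the equation for a single quasi-monomial atom. For smooth surfaces the equation is linear and is treated in \cite{FJ}. The corresponding equation on projective varieties is studied in \cite{BFJ15,BGJKM,BJ}, where a central role is played by regularity properties of plurisubharmonic envelopes; see \cite{FHX} for recent progress.

As in these works, we maximize a functional, following Minkowski and Aleksandrov. One difficulty is that a general local ring offers neither resolutions nor multiplier ideals. Another is that a limit of graded families need not be a graded family. We handle both with two estimates for lengths of colon ideals. The first does the work of Siu's inequality in \cite{BFJ09}. The second drives an iteration in the style of De Giorgi and Ko{\l}odziej \cite{Kol}, which makes a maximizing sequence almost monotone. Condition \eqref{eq_izumi} is the local analogue of the integrability hypothesis of Guedj and Lu \cite{GL}.

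\medskip
\noindent\emph{1.4 -- Notation and organization of the paper.}
Length is denoted by $\lambda$ and integral closure by a bar. We write mixed multiplicities with $d$ arguments, and $\II^{[j]}$ stands for $j$ copies of $\II$. We set $e(\II):=e(\II^{[d]})$ and identify an ideal with the family of its powers. We put $d(I,w)=0$ when $w\notin\Rees(I)$. All measures are finite and non-negative.

Section~\ref{sec_colon} constructs the Rees measure and proves the two estimates. Theorems~\ref{thmA} and~\ref{thmB} are completed in Section~\ref{sec_exists}. Section~\ref{sec_finite} contains Theorem~\ref{thmC} and the examples.

\section{Colon ideals}\label{sec_colon}

The technical work of the paper is done in Propositions~\ref{prop_colon} and~\ref{prop_level}. We keep the following setup until Remark~\ref{rem_general}.

\begin{setup}\label{setup}
Let $(R,\mm,\Bbbk)$ be an analytically irreducible Noetherian local ring of dimension $d\gs2$. For a graded family $\II$, let $\varphi_\II:V\to\RR_{\gs0}$ be the function $v\mapsto v(\II)$, and let $\cP$ be the set of all these functions. A \emph{model function} is a function $(\varphi_A-\varphi_B)/n$, where $A$ and $B$ are $\mm$-primary ideals and $n\gs1$.
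\end{setup}

We use the following known results. In them, $I$ is an $\mm$-primary ideal.
\begin{enumerate}[\rm (F1)]
\item An element $x$ lies in $\overline{I^n}$ if and only if $w(x)\gs n\,w(I)$ for all $w\in\Rees(I)$, and then the same inequality holds for all $v\in V$. There is $n_0$ with $\overline{I^n}\subseteq I^{n-n_0}$ for all $n\gs n_0$ \cite[Chapters 9 and 10]{HS}.
\item Formula \eqref{eq_rees} holds, and $e(I;R/xR)=\sum_w d(I,w)\,w(x)$ for every nonzero $x\in\mm$ \cite{Rees61}, \cite[Chapter 9]{ReesBook}. If $X$ is the normalized blowup of $I$ and $E$ is the center of $w\in\Rees(I)$, then $d(I,w)$ is the degree over $\Bbbk$ of the ample invertible sheaf $I\cO_X$ on $E$.
\item Every divisorial valuation is linearly bounded \cite{ReesIzumi}.
\item For graded families one has \cite{Cut14,CM}
$$e(\II)=\lim_{n\to\infty}\frac{d!\,\lambda(R/I_n)}{n^d},\qquad e(\II(1),\ldots,\II(d))=\lim_{n\to\infty}\frac{e(I(1)_n,\ldots,I(d)_n)}{n^d},$$
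as well as the Minkowski inequalities
\begin{equation}\label{eq_mink}
e(\JJ,\II^{[d-1]})\ls e(\JJ)^{\frac1d}\,e(\II)^{\frac{d-1}d},\qquad e(\II\JJ)^{\frac1d}\ls e(\II)^{\frac1d}+e(\JJ)^{\frac1d}.
\end{equation}
\end{enumerate}

\begin{remark}\label{rem_general_elt}
Given $\mm$-primary ideals $I$ and $B$, there are $N\gs1$ and $b\in B^N$ with $w(b)=N\,w(B)$ for all $w\in\Rees(I)$. This is homogeneous prime avoidance in $R[Bt]$, applied to the primes $\bigoplus_n\{x\in B^n\mid w(x)>n\,w(B)\}t^n$. By (F1), such an element satisfies
$$(\overline{I^n}:b^k)=(\overline{I^n}:B^{kN})\qquad\text{for all }n,k\in\NN.$$
\end{remark}

For an ideal $I$ the function $\varphi_I$ is continuous. In general $\varphi_\II$ is the decreasing limit of the functions $\varphi_{I_{n!}}/n!$, so it is bounded and upper semicontinuous. For a bounded function $g$ on $V$, consider the graded family
$$K(g)_n:=\{x\in\mm\mid v(x)\gs n\,g(v)\text{ for all }v\in V\},\qquad n\gs1,$$
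and let $P(g)\in\cP$ be its function.

\begin{lemma}\label{lem_P}
Assume Setup~\ref{setup}.
\begin{enumerate}[\rm (i)]
\item $P(g)$ is the smallest element of $\cP$ that is at least $g$.
\item $\cP$ contains the non-negative constants. It is closed under sums, positive multiples, and infima of nonempty subsets.
\item The model functions are uniformly dense in $C(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $P(g)\gs g$. If $\varphi_\II\gs g$, then $I_n\subseteq K(g)_n$ for all $n$, so $\varphi_\II\gs P(g)$. This proves (i). If $g$ is an infimum of elements of $\cP$, then (i) gives $P(g)=g$. Sums correspond to products of families. For $c>0$, the function $c\varphi_I$ belongs to the family $\{I^{\lceil cn\rceil}\}$, and $\varphi_\mm=1$. Taking infima gives the rest of (ii).

Since $\varphi_{AB}=\varphi_A+\varphi_B$ and $\varphi_{A+B}=\min\{\varphi_A,\varphi_B\}$, the model functions form a vector lattice over $\mathbb{Q}$ containing $1$. They separate points, because $v(x)=\sup_n v(xR+\mm^n)$ for $x\in\mm$. So (iii) follows from the Stone--Weierstrass theorem.
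\end{proof}

\begin{proposition}\label{prop_measure}
For graded families $\II(2),\ldots,\II(d)$ there is a unique Radon measure $S$ on $V$ such that $e(\JJ,\II(2),\ldots,\II(d))=\int\varphi_\JJ\dd S$ for every graded family $\JJ$. If $\varphi_\JJ\ls\varphi_{\JJ'}$ at all divisorial points, then $\int\varphi_\JJ\dd S\ls\int\varphi_{\JJ'}\dd S$.
\end{proposition}
\begin{proof}
For an $\mm$-primary ideal $A$, put $L(A):=e(A,\II(2),\ldots,\II(d))$. By (F4) and the corresponding facts for ideals, $L(AB)=L(A)+L(B)$, and $L(A)\gs L(B)$ whenever $A\subseteq\overline B$. The latter inclusion is equivalent to $\varphi_A\gs\varphi_B$. Hence $(\varphi_A-\varphi_B)/n\mapsto(L(A)-L(B))/n$ is a well-defined positive linear functional on model functions. By Lemma~\ref{lem_P} and the Riesz representation theorem, it is given by a unique Radon measure $S$.

The number $e(J_{n_1},I(2)_{n_2},\ldots,I(d)_{n_d})/(n_1\cdots n_d)$ does not increase when one index is replaced by a multiple. So, by (F4), the mixed multiplicity of the families is the infimum of these numbers. Taking the infimum over $n_1$ last and using monotone convergence, we get the formula for $\JJ$.

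Taking the infimum over $n_1$ first reduces the last statement to the case where $\II(2),\ldots,\II(d)$ are ideals. By multilinearity, $S$ is then dominated by the measure of $d-1$ copies of their product. By \eqref{eq_rees}, that measure is a finite sum of divisorial atoms.
\end{proof}

By symmetry, mixed multiplicities are functions of $d$ elements of $\cP$. In each argument they are additive, positively homogeneous, and monotone with respect to the values at divisorial points.

\begin{definition}
For $\varphi=\varphi_\II$, the \emph{Rees measure} $S_\varphi=S_\II$ is the measure attached by Proposition~\ref{prop_measure} to $d-1$ copies of $\II$.
\end{definition}

Thus $e(\varphi)=\int\varphi\dd S_\varphi$, and for an ideal we have $S_I=\sum_w d(I,w)\,w(\mm)\,\delta_{w/w(\mm)}$. By \eqref{eq_mink}, the function $e$ is convex on $\cP$. Combining \eqref{eq_mink} with the inequality of arithmetic and geometric means gives
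\begin{equation}\label{eq_tangent}
e(\psi)\gs e(\varphi)+d\int(\psi-\varphi)\dd S_\varphi,\qquad\text{with equality only if }e(\psi)=e(\varphi).
\end{equation}

\begin{remark}\label{rem_positive}
Every $v\in V$ satisfies $v\gs\ord$. So if $w\in V$ is linearly bounded, there is $C$ with $\varphi(w)\ls C\inf\varphi$ for all $\varphi\in\cP$. In particular, if $\inf\varphi=0$, then $\varphi$ vanishes at all divisorial points by (F3), and therefore $e(\varphi)=0$ and $S_\varphi=0$.
\end{remark}

Both estimates rest on the identity
\begin{equation}\label{eq_length}
\lambda(R/Q)=\lambda\big(R/(Q:b)\big)+\lambda\big(R/(Q+bR)\big),
\end{equation}
valid for every ideal $Q$ of finite colength and every $b\in R$.

\begin{proposition}\label{prop_colon}
Let $\varphi\in\cP$, let $B$ be an $\mm$-primary ideal, and suppose that $\varphi_B\ls c\varphi$. For $0<t<1/c$ we have
$$e\big(P(\varphi-t\varphi_B)\big)\ls e(\varphi)-d\,t\,(1-ct)^{d-1}\int\varphi_B\dd S_\varphi.$$
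\end{proposition}
\begin{proof}
Write $\varphi=\varphi_\II$, fix $p\gs1$, and put $I:=I_p$. Then $p\varphi\ls\varphi_I$. Choose $b\in B^N$ as in Remark~\ref{rem_general_elt}. For $n\gg0$, set
$$k_n:=\lfloor npt/N\rfloor,\qquad n':=\lfloor n(1-ct)\rfloor,\qquad Q_k:=(\overline{I^n}:b^k).$$
If $k\ls k_n$ and $x\in Q_k$, then $xB^{kN}\subseteq\overline{I^n}$, and so
$$v(x)\gs n\,v(I)-npt\,v(B)\qquad\text{for all }v\in V.$$
The right side is at least $np(\varphi-t\varphi_B)(v)$, and it is also at least $n(1-ct)\,v(I)$. Therefore
$$Q_k\subseteq K(\varphi-t\varphi_B)_{np}\qquad\text{and}\qquad Q_k\subseteq\overline{I^{n'}}\subseteq I^{n'-n_0}.$$
Applying \eqref{eq_length} to $Q_0,\ldots,Q_{k_n-1}$, we obtain
$$\lambda\big(R/K(\varphi-t\varphi_B)_{np}\big)\ls\lambda(R/Q_{k_n})\ls\lambda(R/\overline{I^n})-k_n\,\lambda\big(R/(I^{n'-n_0}+bR)\big).$$
By (F2), $e(I;R/bR)=N\,e(B,I^{[d-1]})$. We multiply by $d!/(np)^d$ and let $n\to\infty$ to get
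$$e\big(P(\varphi-t\varphi_B)\big)\ls\frac{e(I_p)}{p^d}-d\,t\,(1-ct)^{d-1}\,\frac{e(B,I_p^{[d-1]})}{p^{d-1}}.$$
Now let $p\to\infty$ and use (F4).
\end{proof}

\begin{corollary}\label{cor_variation}
Let $\varphi\in\cP$ with $\inf\varphi>0$.
\begin{enumerate}[\rm (i)]
\item For every model function $h$ we have, as $t\to0^+$,
$$e\big(P(\varphi+th)\big)\ls e(\varphi)+d\,t\int h\dd S_\varphi+O(t^2).$$
\item Let $Z\subseteq V$ be closed. Suppose that, for every model function $h$ with $h\gs0$ on $Z$, we have $e(P(\varphi+th))\gs e(\varphi)$ for all small $t>0$. Then $S_\varphi$ is supported on $Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), we may assume $h=\varphi_A-\varphi_B$. Choose $c$ with $\varphi_B\ls c\varphi$, apply Proposition~\ref{prop_colon} to $\varphi+t\varphi_A$, and expand by multilinearity.

In (ii), part (i) gives $\int h\dd S_\varphi\gs0$ for every model function $h$ that is non-negative on $Z$. By density, the same holds for every continuous function that is non-negative on $Z$. The claim follows from Urysohn's lemma.
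\end{proof}

The second estimate says that two comparable functions with close multiplicities are close outside a set of very small measure.

\begin{proposition}\label{prop_level}
Suppose that $\mu$ satisfies the $L^q$ Izumi inequality, and put $\gamma:=q/(d-1)$. There is a constant $C_0$ such that, for all $\psi\ls\chi$ in $\cP$ and all $s>0$,
$$\mu\big(\{\chi>\psi+s\}\big)\ls C_0\left(\frac{e(\chi)-e(\psi)}{s^d}\right)^{\gamma}.$$
\end{proposition}
\begin{proof}
We first reduce to ideals. Put $I_p:=K(\chi)_p$ and $J_p:=K(\psi)_p$, so that $I_p\subseteq J_p$. Each point of $\{\chi>\psi+s\}$ lies in $\{\varphi_{I_p}>\varphi_{J_p}+ps\}$ for $p\gg0$. By Fatou's lemma and (F4), we may thus assume that $\chi=\varphi_I$ and $\psi=\varphi_J$ for ideals $I\subseteq J$. The statement does not change if $(I,J,s)$ is replaced by $(I^N,J^N,Ns)$. So we may also assume that some $b\in J$ satisfies $w(b)=w(J)$ for all $w\in\Rees(I)$.

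Put $\Delta:=e(I)-e(J)$, $W:=\{\chi>\psi+s\}$, and $Q_n:=(\overline{I^n}:b^n)$. Multiplication by $b^n$ embeds $R/Q_n$ in $\overline{J^n}/\overline{I^n}$, and so
\begin{equation}\label{eq_small}
\lambda(R/Q_n)\ls\Delta\,n^d/d!+o(n^d).
\end{equation}
Since $Q_nJ^n\subseteq\overline{I^n}$, we have $v(Q_n)\gs ns$ for all $v\in W$.

Fix nonzero generators $z_1,\ldots,z_g$ of $\mm$. The sets $W_i:=\{v\in W\mid v(z_i)=1\}$ cover $W$. Suppose $W_i\neq\emptyset$, and put $z:=z_i$, $k:=\lceil ns/2\rceil$, and $Q:=(Q_n:z^k)$. For $n\gg0$ we have $v(Q)\gs ns/3$ for all $v\in W_i$. In particular $Q\subseteq\mm$. Let $x\in Q$ be a nonzero element of least order $\rho$. By \eqref{eq_length}, and because $R/zR$ has dimension $d-1$,
$$\lambda(R/Q_n)\gs\sum_{j=0}^{k-1}\lambda\big(R/((Q_n:z^j)+zR)\big)\gs k\,\lambda\big(R/(\mm^\rho+zR)\big)\gs\frac{ns}{2}\cdot\frac{\rho^{d-1}}{(d-1)!}.$$
Together with \eqref{eq_small}, this gives $(\rho/ns)^{d-1}\ls\Delta/s^d+o(1)$. Applying \eqref{eq_izumi} to $x$, we find
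$$\mu(W_i)\ls C\left(\frac{3\rho}{ns}\right)^q\ls 3^qC\left(\frac{\Delta}{s^d}+o(1)\right)^{\gamma}.$$
Letting $n\to\infty$ proves the result with $C_0=3^qgC$.
\end{proof}

Taking a Dirac mass for $\mu$, we recover the Rees theorem of \cite{BLQ}.

\begin{corollary}\label{cor_rees}
If $\psi\ls\chi$ in $\cP$ and $e(\psi)=e(\chi)$, then $\psi(w)=\chi(w)$ for every linearly bounded $w\in V$.
\end{corollary}

\section{Existence of graded families with prescribed Rees measure}\label{sec_exists}

We now apply the two estimates. We deal with uniqueness first.

\subsection{Uniqueness}

\begin{theorem}\label{thm_boundary}
Assume Setup~\ref{setup} and let $\varphi=\varphi_\II$.
\begin{enumerate}[\rm (i)]
\item For $\psi\in\cP$, the inequality $\psi\gs\varphi$ holds $S_\varphi$-almost everywhere if and only if it holds at all divisorial points.
\item An element $x\in\mm$ lies in $\widetilde I_n$ if and only if $v(x)\gs n\varphi(v)$ for $S_\varphi$-almost every $v$.
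\item The support of $S_\varphi$ is the smallest closed set $Z$ with the following property: if $x\in\mm$, $n\gs1$, and $v(x)\gs n\varphi(v)$ for all $v\in Z$, then $x\in\widetilde I_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $\alpha:=\min\{\varphi,\psi\}$. If $\alpha=\varphi$ at all divisorial points, then $\int(\varphi-\alpha)\dd S_\varphi=0$ by Proposition~\ref{prop_measure}, so $\alpha=\varphi$ almost everywhere. Conversely, suppose that $\alpha=\varphi$ almost everywhere. By \eqref{eq_mink},
$$e(\varphi)=\int\alpha\dd S_\varphi\ls e(\alpha)^{\frac1d}e(\varphi)^{\frac{d-1}d}.$$
Hence $e(\alpha)=e(\varphi)$, and Corollary~\ref{cor_rees} applies.

(ii) Apply (i) to $\psi=\varphi_{xR+\mm^k}/n$ with $k\gs n\sup\varphi$.

(iii) The support has the stated property by (ii). Let $Z$ be any closed set with this property. By Remark~\ref{rem_positive}, we may assume $\inf\varphi>0$. If $h\gs0$ on $Z$, then $K(\varphi+th)_n\subseteq\widetilde I_n$ for all $n$ and all $t>0$. So $P(\varphi+th)\gs\varphi$ at divisorial points, and $e(P(\varphi+th))\gs e(\varphi)$. We conclude by Corollary~\ref{cor_variation}(ii).
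\end{proof}

\begin{theorem}\label{thm_comparison}
Let $\varphi=\varphi_\II$ and $\psi=\varphi_\JJ$. If $S_\varphi\ls S_\psi$, then $\varphi(w)\ls\psi(w)$ for every linearly bounded $w\in V$. In particular, $\widetilde J_n\subseteq\widetilde I_n$ for every $n$.
\end{theorem}
\begin{proof}
Put $\alpha:=\min\{\varphi,\psi\}$, and let $\beta\gs\max\{\varphi,\psi\}$ be the function of the family $\{I_n\cap J_n\}$. Since $I_n+J_n\subseteq K(\alpha)_n$, we have
$$\lambda(R/K(\alpha)_n)+\lambda\big(R/(I_n\cap J_n)\big)\ls\lambda(R/I_n)+\lambda(R/J_n).$$
Hence $e(\alpha)+e(\beta)\ls e(\varphi)+e(\psi)$. Using \eqref{eq_tangent} and the inequalities $\beta-\psi\gs\varphi-\alpha\gs0$, we obtain
$$e(\varphi)-e(\alpha)\gs e(\beta)-e(\psi)\gs d\int(\beta-\psi)\dd S_\psi\gs d\int(\varphi-\alpha)\dd S_\varphi.$$
So equality holds in \eqref{eq_tangent} for $\alpha$ and $\varphi$, and therefore $e(\alpha)=e(\varphi)$. Now apply Corollary~\ref{cor_rees}.
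\end{proof}

\subsection{Existence}

\begin{setup}\label{setup_F}
Assume Setup~\ref{setup}, and let $\mu$ be a nonzero Radon measure on $V$. Define a concave function on $\cP$ by
$$F(\varphi):=\int\varphi\dd\mu-\frac{e(\varphi)}{d}.$$
It is positive on small positive constants. If $\inf\varphi>0$ and $h$ is a model function, then Corollary~\ref{cor_variation}(i) gives, as $t\to0^+$,
\begin{equation}\label{eq_EL}
F\big(P(\varphi+th)\big)\gs F(\varphi)+t\int h\dd(\mu-S_\varphi)-O(t^2).
\end{equation}
\end{setup}

Nothing is lost by excluding $\mu=0$, which is the Rees measure of the family $I_n=\mm$.

We want to maximize $F$. The set $\cP$ is closed under decreasing limits, but not under increasing ones. The next lemma lets us cut a competitor down until it is almost below a given function.

\begin{lemma}\label{lem_truncation}
Assume Setup~\ref{setup_F}, and that $\mu$ satisfies the $L^q$ Izumi inequality for some $q>d-1$. There are constants $C_1,\theta>0$ with the following property. For all $\chi,\varphi\in\cP$ there is $t$ such that
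$$0\ls t\ls C_1\|\chi-\varphi\|_{L^1(\mu)}^{\theta}\qquad\text{and}\qquad F\big(\min\{\chi,\varphi+t\}\big)\gs F(\chi).$$
\end{lemma}
\begin{proof}
Put $\chi_t:=\min\{\chi,\varphi+t\}\in\cP$ and $y(t):=\int(\chi-\chi_t)\dd\mu$. The function $y$ is non-increasing, and $y(0)\ls\|\chi-\varphi\|_{L^1(\mu)}$. Call $t\gs0$ \emph{bad} if $F(\chi_t)<F(\chi)$. This means that
$$0\ls e(\chi)-e(\chi_t)<d\,y(t),$$
so $y(t)>0$ for every bad $t$. We may assume that $0$ is bad.

Let $\gamma:=q/(d-1)>1$ and $\eta:=d\gamma-1$. If $t$ is bad and $s>0$, then Proposition~\ref{prop_level} gives
\begin{equation}\label{eq_iteration}
y(t+s)=\int_s^\infty\mu\big(\{\chi>\chi_t+\sigma\}\big)\dd\sigma\ls C_2\,y(t)^\gamma s^{-\eta},\qquad C_2:=C_0d^\gamma/\eta.
\end{equation}
Put $y_k:=2^{-k}y(0)$ and $s_k:=(2C_2y_k^{\gamma-1})^{1/\eta}$. Since $\gamma>1$, we have
$$T:=\sum_{k\gs0}s_k=C_1\,y(0)^\theta,$$
where $\theta:=(\gamma-1)/\eta$ and $C_1$ does not depend on $\chi$ or $\varphi$.

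Suppose that every $t\in[0,T]$ is bad. Then \eqref{eq_iteration} and induction give $y(s_0+\cdots+s_{k-1})\ls y_k$ for all $k$. Hence $y(T)=0$, which is impossible because $T$ is bad.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm_exists}
Assume Setup~\ref{setup_F}, and that $\mu$ satisfies the $L^q$ Izumi inequality for some $q>d-1$. Then $\mu=S_\varphi$ for some $\varphi\in\cP$.
\end{theorem}
\begin{proof}
\emph{Step 1: bounds.} Proposition~\ref{prop_level} with $\psi=0$ gives $\mu(\{\chi>s\})\ls C_0(e(\chi)/s^d)^\gamma$ for $\chi\in\cP$. We use this for $s> e(\chi)^{1/d}$, and the bound $\mu(V)$ for smaller $s$. Since $d\gamma>2$, we get
\begin{equation}\label{eq_L2}
\|\chi\|_{L^2(\mu)}\ls C_3\,e(\chi)^{1/d}
\end{equation}
for a constant $C_3$. Hence $M:=\sup F$ is finite and positive, and both $e(\chi)$ and $\|\chi\|_{L^2(\mu)}$ are bounded on $\{F\gs0\}$.

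\emph{Step 2: choice of a maximizing sequence.} For $0<\varepsilon<M$, let $\mathcal C_\varepsilon$ be the closure in $L^2(\mu)$ of $\{\chi\in\cP\mid F(\chi)\gs M-\varepsilon\}$. These sets are nonempty, bounded, closed and convex, hence weakly compact. Choose $u\in\bigcap_\varepsilon\mathcal C_\varepsilon$ with $\int u\dd\mu$ minimal. By weak compactness there are $\varepsilon_k\to0$ such that
$$\int\chi\dd\mu\gs\int u\dd\mu-2^{-k}\qquad\text{for all }\chi\in\mathcal C_{\varepsilon_k}.$$
Choose $\chi_k\in\cP$ with $F(\chi_k)\gs M-\varepsilon_k$ and $\|\chi_k-u\|_{L^1(\mu)}\ls2^{-k}$. If $\psi\in\cP$ satisfies $\psi\ls\chi_k$ and $F(\psi)\gs F(\chi_k)$, then $\int(\chi_k-\psi)\dd\mu\ls2\cdot2^{-k}$, and so
\begin{equation}\label{eq_close}
\|\psi-u\|_{L^1(\mu)}\ls3\cdot2^{-k}.
\end{equation}

\emph{Step 3: existence of a maximizer.} We construct $\psi_k\in\cP$ with $\psi_k\ls\chi_k$ and $F(\psi_k)\gs F(\chi_k)$, starting from $\psi_1:=\chi_1$. Given $\psi_k$, inequality \eqref{eq_close} shows that $\|\chi_{k+1}-\psi_k\|_{L^1(\mu)}\ls2^{2-k}$. By Lemma~\ref{lem_truncation}, we can take
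$$\psi_{k+1}:=\min\{\chi_{k+1},\psi_k+t_k\}\qquad\text{with }0\ls t_k\ls C_12^{(2-k)\theta}.$$
The numbers $\tau_k:=\sum_{j\gs k}t_j$ tend to zero, and the sequence $\psi_k+\tau_k$ is non-increasing. Its limit $\varphi$ lies in $\cP$ by Lemma~\ref{lem_P}. Monotone convergence gives $\int\var\dd\mu=\lim_k\int\psi_k\dd\mu$. By \eqref{eq_mink},
$$e(\varphi)^{1/d}\ls e(\psi_k)^{1/d}+\tau_k\,e(\mm)^{1/d}.$$
It follows that $F(\varphi)=M$.

\emph{Step 4: the equation.} Since $M>0$, inequality \eqref{eq_L2} gives $e(\varphi)>0$. So $\inf\varphi>0$ by Remark~\ref{rem_positive}. Now \eqref{eq_EL} shows that $\int h\dd(\mu-S_\varphi)\ls0$ for every model function $h$. Applying this to $-h$ as well, we conclude that $\mu=S_\varphi$.
\end{proof}

Without the Izumi inequality, we can still say exactly when the problem is approximately solvable.

\begin{theorem}\label{thm_closure}
Assume Setup~\ref{setup_F}. The following are equivalent.
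\begin{enumerate}[\rm (i)]
\item There is a constant $C$ with $\int\varphi_J\dd\mu\ls C\,e(J)^{1/d}$ for every $\mm$-primary ideal $J$.
\item There are $\varphi_k\in\cP$ such that $e(\varphi_k)$ is bounded and $S_{\varphi_k}\to\mu$ in total variation.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq_mink}, (ii) implies (i). Assume (i). By (F4), the same inequality holds for all elements of $\cP$. So $F$ is bounded above and $e$ is bounded on $\{F\gs0\}$.

The set $\cP$ is complete for the uniform norm $\|\cdot\|$, because a uniform limit $g$ of functions $g_k\in\cP$ equals $\inf_k(g_k+\|g-g_k\|)$. By \eqref{eq_mink}, $F$ is continuous for this norm. For each $\varepsilon>0$, Ekeland's variational principle \cite{Eke} therefore gives $\varphi\in\cP$ with
$$F(\varphi)>0\qquad\text{and}\qquad F(\psi)\ls F(\varphi)+\varepsilon\|\psi-\varphi\|\quad\text{for all }\psi\in\cP.$$
From (i) we get $e(\varphi)>0$, so $\inf\varphi>0$. Let $h$ be a model function. Since $\varphi+th\ls P(\varphi+th)\ls\varphi+t\|h\|$, inequality \eqref{eq_EL} yields $\int h\dd(\mu-S_\varphi)\ls\varepsilon\|h\|$. Thus $\mu-S_\varphi$ has total variation at most $\varepsilon$.
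\end{proof}

\section{Properties of families defined by finitely many valuations}\label{sec_finite}

In this section we specialize to atomic measures and then return from graded families to ideals.

\begin{setup}\label{setup_finite}
Assume Setup~\ref{setup}. Let $w_1,\ldots,w_r$ be pairwise non-proportional linearly bounded valuations, and put $v_i:=w_i/w_i(\mm)\in V$. For $\bt\in\RR_{>0}^r$, let
$$Q(\bt):=\{x\in R\mid w_i(x)\gs t_i\text{ for }1\ls i\ls r\},\qquad\II(\bt):=\{Q(n\bt)\}_{n\in\NN}.$$
The function $\varphi_\bt$ of $\II(\bt)$ is the smallest element of $\cP$ whose value at $v_i$ is at least $t_i/w_i(\mm)$ for all $i$.
\end{setup}

\begin{theorem}\label{thm_finite}
Assume Setup~\ref{setup_finite}.
\begin{enumerate}[\rm (i)]
\item There are numbers $a_i(\bt)\gs0$ such that $e(\JJ,\II(\bt)^{[d-1]})=\sum_ia_i(\bt)\,w_i(\JJ)$ for every graded family $\JJ$. If $a_i(\bt)>0$, then $w_i(\II(\bt))=t_i$.
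\item The function $\bt\mapsto e(\II(\bt))$ is continuously differentiable, with partial derivatives $d\,a_i(\bt)$.
\item For every $(a_1,\ldots,a_r)\in\RR_{>0}^r$ there is a unique $\bt$ with $a_i(\bt)=a_i$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Remark~\ref{rem_positive}, $\inf\varphi_\bt>0$. Let $Z$ be the set of those $v_i$ with $w_i(\II(\bt))=t_i$. If a model function $h$ is non-negative on $Z$, then the minimality of $\varphi_\bt$ gives $P(\varphi_\bt+sh)\gs\varphi_\bt$ for small $s>0$. So the Rees measure is supported on $Z$, by Corollary~\ref{cor_variation}(ii).

(ii) For $\bu$ near $\bt$ we have $(1-\varepsilon)\varphi_\bt\ls\varphi_\bu\ls(1+\varepsilon)\varphi_\bt$. Hence $e(J,\II(\bt)^{[d-1]})$ is continuous in $\bt$ for each $J$, and so the $a_i(\bt)$ are continuous. By \eqref{eq_tangent} and (i),
$$d\sum_ia_i(\bt)(u_i-t_i)\ls e(\II(\bu))-e(\II(\bt))\ls d\sum_ia_i(\bu)(u_i-t_i),$$
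which proves the claim.

(iii) Theorem~\ref{thm_exists} gives a family $\II$ with $S_\II=\sum_ia_iw_i(\mm)\,\delta_{v_i}$. Put $t_i:=w_i(\II)$, which is positive by Remark~\ref{rem_positive}. Then $\varphi_\bt\ls\varphi_\II$, with equality at every $v_i$. By Theorem~\ref{thm_boundary}(i), the two functions agree at all divisorial points, so they have the same Rees measure. If $\bu$ is another solution, then $u_i=w_i(\II(\bu))=t_i$ by (i) and Theorem~\ref{thm_comparison}.
\end{proof}

To obtain ideals, we must show that the mass sits exactly at the $w_i$ and not merely near them. For this we count leading terms, treating the residue field extension as in \cite{Cut14}.

\begin{lemma}\label{lem_degree}
Let $w$ be a divisorial valuation with value group $\ZZ$, and let $\varepsilon>0$. If $Q$ is an $\mm$-primary ideal and $m:=w(Q)$ is large enough in terms of $w$ and $\varepsilon$, then
$$d(Q,w)\gs(d-1)!\,\dim_\Bbbk U-\varepsilon m^{d-1},\qquad\text{where }U:=Q/\{x\in Q\mid w(x)>m\}.$$
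\end{lemma}
\begin{proof}
We regard $U$ as a subspace of degree $m$ in the associated graded ring of $w$. Let $X$ be the normalized blowup of $Q$, and let $Z$ be the center of $w$ on $X$. Then $U^p$ embeds in $H^0(Z,(Q\cO_X)^{p}|_Z)$. If $\dim Z=d-1$, then $w\in\Rees(Q)$. Otherwise these spaces have dimension $O(p^{d-2})$. In both cases, (F2) gives
\begin{equation}\label{eq_growth}
d(Q,w)\gs(d-1)!\,\limsup_{p\to\infty}\frac{\dim_\Bbbk U^p}{p^{d-1}}.
\end{equation}

Next we define leading terms independently of $Q$. Fix an $\mm$-primary ideal $B$ with $w\in\Rees(B)$. Let $Y$ be its normalized blowup, $L:=B\cO_Y$, and $E$ the center of $w$. Choose a regular closed point $\xi$ of $E$ that lies on no other exceptional prime divisor and at which $E$ is cut out by one equation $\pi$. For $x\in R$ with $w(x)=m$, the restriction $x^*:=(x/\pi^m)|_E$ is a nonzero element of $\cO_{E,\xi}$.

We claim that $\ord_\xi(x^*)\ls Cm$, with $C$ independent of $x$ and $m$. Since $L$ is ample, some $L^N$ has a section $y$ that vanishes on every exceptional prime divisor except $E$. Put $c:=\max\{w'(B)\mid w'\in\Rees(B)\}$. Then $x^{w(B)}y^{cm}$ is a section of $L^{m(1+cN)}$. Its restriction to $E$ is nonzero and is a multiple of $x^*$ at $\xi$. On the projective variety $E$, a nonzero section of $L^j$ vanishes at $\xi$ to order $O(j)$. This proves the claim.

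The associated graded ring of $\cO_{E,\xi}$ is a polynomial ring in $d-1$ variables over a finite extension $\kappa$ of $\Bbbk$. Fix a monomial order and take the leading term of the initial form of $x^*$. This assigns to $x$, multiplicatively, an exponent in $[0,Cm]^{d-1}$ and a coefficient in $\kappa$. For $1\ls j\ls[\kappa:\Bbbk]$, let $\Gamma_j$ be the set of exponents whose coefficients from $U$ span a $\Bbbk$-space of dimension at least $j$. Writing $p\star\Gamma$ for the $p$-fold sumset, we have
\begin{equation}\label{eq_count}
\dim_\Bbbk U=\sum_j\#\Gamma_j\qquad\text{and}\qquad\dim_\Bbbk U^p\gs\sum_j\#(p\star\Gamma_j).
\end{equation}

Fix $\delta>0$, and suppose that $\Gamma=\Gamma_j$ has at least $\delta m^{d-1}$ points, with $m$ large. In each coordinate direction, some line contains two points of $\Gamma$ whose distance is bounded in terms of $\delta$ and $C$. So the differences of points of $\Gamma$ generate a sublattice of $\ZZ^{d-1}$ of finite index $\iota$, and only finitely many such sublattices can occur. By Khovanskii's theorem on sumsets \cite{Kho} and the usual count of lattice points in a convex set,
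$$\lim_{p\to\infty}\frac{\#(p\star\Gamma)}{p^{d-1}}=\frac{\Vol(\operatorname{conv}\Gamma)}{\iota}\gs\#\Gamma-O_\delta(m^{d-2}).$$
The remaining sets $\Gamma_j$ contribute at most $[\kappa:\Bbbk]\,\delta m^{d-1}$ to $\dim_\Bbbk U$. For $\delta$ small, the lemma follows from \eqref{eq_growth} and \eqref{eq_count}.
\end{proof}

\begin{theorem}\label{thm_ideals}
Assume Setup~\ref{setup_finite}, with every $w_i$ divisorial with value group $\ZZ$. For all $a_1,\ldots,a_r>0$ there are $\mm$-primary ideals $Q_n$ such that $S_{Q_n}/n^{d-1}$ converges in total variation to $\mu:=\sum_ia_iw_i(\mm)\,\delta_{v_i}$.
\end{theorem}
\begin{proof}
Take $\bt$ as in Theorem~\ref{thm_finite}(iii), and put $\ell(\bu):=\lambda(R/Q(\bu))$. By (F4), $d!\,\ell(n\bu)/n^d$ converges to $e(\II(\bu))$. The convergence is locally uniform, since $\ell$ is monotone and the limit is continuous.

For $s>0$, consider the box $\Pi_s:=\prod_i[t_i,(1+s)t_i)$. For $\bm\in n\Pi_s\cap\ZZ^r$, put
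$$D_i(\bm):=\frac{(d-1)!}{n^{d-1}}\big(\ell(\bm+\be_i)-\ell(\bm)\big),$$
where $\be_i$ is the $i$-th unit vector. The sum of these numbers telescopes in the $i$-th coordinate. So, by Theorem~\ref{thm_finite}(ii), their mean tends to the mean of $a_i(\bu)$ over $\Pi_s$ as $n\to\infty$. Letting $s=s_n$ tend to zero slowly, we find lattice points $\bm_n\in n\Pi_{s_n}$ with
$$\liminf_{n\to\infty}\sum_iD_i(\bm_n)\,w_i(\mm)\gs\sum_ia_i\,w_i(\mm)=\mu(V).$$

Put $Q_n:=Q(\bm_n)$ and $\mu_n:=S_{Q_n}/n^{d-1}$. If $D_i(\bm_n)>0$, then $w_i(Q_n)$ is the $i$-th coordinate of $\bm_n$, and $Q_n/Q(\bm_n+\be_i)$ is the space $U$ of Lemma~\ref{lem_degree}. That lemma therefore gives
$$\liminf_{n\to\infty}\mu_n(\{v_1,\ldots,v_r\})\gs\mu(V).$$
On the other hand, $Q(\lceil(1+s_n)n\rceil\bt)\subseteq Q_n\subseteq Q(n\bt)$. By (F4) and the density of model functions, $\mu_n\to\mu$ weakly. In particular $\mu_n(V)\to\mu(V)$, so the mass of $\mu_n$ outside $\{v_1,\ldots,v_r\}$ tends to zero. Weak convergence then forces $\mu_n(\{v_i\})\to\mu(\{v_i\})$ for every $i$.
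\end{proof}

The next example shows that the range of $q$ in Theorem~\ref{thm_exists} cannot be enlarged.

\begin{example}\label{ex_sharp}
(1) Let $d=2$ and $R=\mathbb C[[x,y]]$. For $k\gs1$, let $v_k$ be the monomial valuation with weights $1$ and $3^k$ on $x$ and $y-kx$. Put $\mu:=\sum_k3^{-k}\delta_{v_k}$. If $y-kx$ divides the initial form of $f$ exactly $n_k$ times, then $v_k(f)\ls\ord(f)+3^kn_k$. Since $\sum_kn_k\ls\ord(f)$, the measure $\mu$ satisfies the $L^1$ Izumi inequality.

Suppose that $\mu=S_\varphi$. The family of ideals $\{v_k\gs n\}$ has Rees measure $3^{-k}\delta_{v_k}$, so $\varphi(v_k)\gs1$ by Theorem~\ref{thm_comparison}. As $v_k\to\ord$ in $V$, upper semicontinuity gives $\varphi(\ord)\gs1$. But $\varphi(\ord)=e(\varphi,\mm)=\mu(V)=1/2$, a contradiction.

(2) Let $d\gs3$ and $R=\mathbb C[[z,y_1,\ldots,y_{d-1}]]$. Let $v_k$ be the monomial valuation with weights $(1,2^k,\ldots,2^k)$. Put
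$$\rho_k:=\frac1{k2^k},\qquad a_k:=\rho_k^{d-1}-\rho_{k+1}^{d-1},\qquad\mu:=\sum_{k\gs1}a_k\delta_{v_k}.$$
We have $v_k\ls2^k\ord$ and $\sum_ka_k2^{k(d-1)}\ls\sum_kk^{1-d}<\infty$. So $\mu$ satisfies the $L^{d-1}$ Izumi inequality.

Fix $r$, and put $\sigma_k:=(\rho_k^{d-1}-\rho_{r+1}^{d-1})^{1/(d-1)}$ for $1\ls k\ls r+1$. Let $g$ be the convex function on $[0,\sigma_1]$ that vanishes at $\sigma_1$ and has slope $-2^k$ on $[\sigma_{k+1},\sigma_k]$. Write $g(\sigma)=\max_{k\ls r}(t_k-2^k\sigma)$. Counting monomials, we see that $e(\II(\bt))/d!$ is the volume of
$$\{(\alpha,\beta)\in\RR_{\gs0}\times\RR_{\gs0}^{d-1}\mid\alpha+2^k(\beta_1+\cdots+\beta_{d-1})<t_k\text{ for some }k\ls r\}.$$
Theorem~\ref{thm_finite}(ii) then gives $a_k(\bt)=\sigma_k^{d-1}-\sigma_{k+1}^{d-1}=a_k$. If $\mu=S_\varphi$, then Theorem~\ref{thm_comparison} yields
$$\varphi(v_r)\gs t_r=\sum_{k\ls r}2^k(\sigma_k-\sigma_{k+1}).$$
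As $r\to\infty$, the $k$-th term tends to $\frac1k-\frac1{2(k+1)}$. So $\varphi$ is unbounded, a contradiction.
\end{example}

The existence theorem also produces families for which no sum as in \eqref{eq_rees}, finite or countable, can hold.

\begin{example}\label{ex_arcs}
Let $R=\mathbb F_2[[x,y]]$. Each $\eta\in x\mathbb F_2[[x]]$ defines a point $v_\eta(f):=\ord_xf(x,\eta)$ of $V$. Let $\mu$ be the image of the Haar probability measure. By Weierstrass preparation, a nonzero $f\in\mm$ is a unit times $x^a\prod_j(y-\xi_j)$, with the $\xi_j$ algebraic over $\mathbb F_2((x))$. Then
$$\ord(f)=a+\sum_j\min\{1,\ord_x\xi_j\},\qquad v_\eta(f)=a+\sum_j\ord_x(\eta-\xi_j).$$
The terms with $\ord_x\xi_j<1$ are the same in both sums. For any $\xi$, the event $\ord_x(\eta-\xi)>n$ has probability at most $2^{-n}$. By the triangle inequality in $L^2$, the measure $\mu$ satisfies \eqref{eq_izumi} with $q=2$. Hence $\mu$ is a Rees measure. It has no atoms, and no point of its support is linearly bounded.
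\end{example}

\begin{remark}\label{rem_general}
The existence theorem carries over to an arbitrary Noetherian local ring $R$ of dimension $d\gs2$, with mixed multiplicities defined by the second limit in (F4), as in \cite{Cut26}. Let $\mathfrak p_1,\ldots,\mathfrak p_s$ be the primes of $\hat R$ of dimension $d$, and put $R_j:=\hat R/\mathfrak p_j$. Given graded families $\II(j)$ in the rings $R_j$, let $I_n\subseteq R$ be the intersection of the preimages of the ideals $I(j)_n$. For $c_j\in\bigcap_{i\neq j}\mathfrak p_i\setminus\mathfrak p_j$ we have
$$c_jI(j)_n\subseteq I_nR_j\subseteq I(j)_n.$$
So $\II R_j$ and $\II(j)$ agree at divisorial points. The associativity formula now gives
$$e(J,\II^{[d-1]})=\sum_j\lambda(\hat R_{\mathfrak p_j})\int v(JR_j)\dd S_{\II(j)}(v).$$
By Theorem~\ref{thm_exists}, the $S_{\II(j)}$ can be any measures that satisfy the $L^q$ Izumi inequality with $q>d-1$.
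\end{remark}

\end{document}
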